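\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[An elementary proof of non-uniqueness]{An elementary proof of non-uniqueness for a cross-diffusion system with advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two populations on the real line are driven by a common pressure and by opposite drifts. Carrillo, J\"ungel, Skrzeczkowski and Yao showed that, for every pressure exponent, symmetric segregated data give rise to both a segregated and a mixing weak solution. We give a short, self-contained proof of their theorem, including the bound on the mixing time. Both solutions are limits of one system of ordinary differential equations, with a gate at the origin either closed or open. A single maximum principle for the cumulative masses shows that the limits are weak solutions and that opening the gate forces mixing. No existence theorem for partial differential equations and no compensated compactness is used.
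\end{abstract}

\maketitle

\section{Introduction}

Populations that disperse to avoid crowding are often modelled by letting each species move down the gradient of a pressure that depends only on the total density \cite{BT,GP}. Such models admit sharp interfaces, and without advection, species that start apart can stay apart \cite{BGHP}. This note concerns two species that are also pushed towards each other:
\begin{equation}\label{eq:system}
\begin{split}
\partial_t u &= \partial_x(u\,\partial_x p(s)) - \partial_x u,\\
\partial_t v &= \partial_x(v\,\partial_x p(s)) + \partial_x v \quad\mbox{in }\R,\ t>0,\\
u(0)&=u^0,\quad v(0)=v^0\quad\mbox{in }\R.
\end{split}
\end{equation}
The total density is $s=u+v$, and $p'(s)=s^{\alpha-2}$ with $\alpha>0$. We set $\Phi(s)=s^\alpha/\alpha$ and read $u\,\partial_xp(s)$ as $\frac us\,\partial_x\Phi(s)$, with $u/s=v/s=0$ where $s=0$.

The obstacle to constructing solutions is that the natural estimates give only weak convergence for both factors of this product. For general drifts, it was overcome through $BV$ bounds when $\alpha\le1$ \cite{MP1,ES,MP2}, and by compensated compactness for all $\alpha>0$ by Skrzeczkowski \cite{Sk}; see \cite{MM} for higher dimensions. Segregated solutions were obtained for $\alpha>1/3$ by a variational scheme in mass coordinates \cite{SS}.

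Non-uniqueness was discovered independently by Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and by Elbar and Parker \cite{EP}. Both works take the vanishing viscosity solution of \cite{Sk} and show that it mixes by comparing the entropy of $s$ with the entropies of $u$ and $v$. Parker \cite{Pa} later derived existence and non-uniqueness on a bounded interval from an Ole\u{\i}nik estimate for $u/s$, which rests on parabolic regularity theory for $s$. Our purpose is to prove the main theorem of \cite{CJSY} without any of these tools. We use the solution concept of that paper, on the whole time axis.

\begin{Def}\label{def:sol}
A pair $(u,v)$ of nonnegative functions is a {\em regular weak solution} to \eqref{eq:system} if, for every $T>0$,
\begin{equation}\label{eq:regularity}
\begin{gathered}
s\in L^\infty((0,T)\times\R),\qquad (1+|x|)\,s\in L^\infty(0,T;L^1(\R)),\\
\partial_xs^{\alpha/2},\ \partial_xs^\alpha\in L^2((0,T)\times\R),
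\end{gathered}
\end{equation}
and, for every $\varphi\in C_c^\infty([0,\infty)\times\R)$,
\begin{equation}\label{eq:weak}
\begin{split}
\int_0^\infty\!\!\int_\R u\,\partial_t\varphi\diff x\diff t+\int_\R u^0\varphi(0,\cdot)\diff x
&=\int_0^\infty\!\!\int_\R\Big(\frac us\,\partial_x\Phi(s)-u\Big)\partial_x\varphi\diff x\diff t,\\
\int_0^\infty\!\!\int_\R v\,\partial_t\varphi\diff x\diff t+\int_\R v^0\varphi(0,\cdot)\diff x
&=\int_0^\infty\!\!\int_\R\Big(\frac vs\,\partial_x\Phi(s)+v\Big)\partial_x\varphi\diff x\diff t.
\end{split}
\end{equation}
\end{Def}

\begin{thm}[{\cite[Theorem 1.4]{CJSY}}]\label{thm:main}
Let $\alpha>0$. Suppose that $u^0\in L^\infty(\R)$ is nonnegative, has compact support in $(-\infty,0]$ and has mass $M>0$, and put $v^0(x)=u^0(-x)$. Then \eqref{eq:system} has regular weak solutions $(u_A,v_A)$ and $(u_B,v_B)$ with the following properties.
\begin{itemize}
\item Segregation: $\int_0^\infty u_A(t,x)\diff x=\int_{-\infty}^0v_A(t,x)\diff x=0$ for all $t\ge0$.
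\item Mixing: the set $\mathcal F=\{t>0:\int_0^\infty u_B(t,x)\diff x>0\}$ has positive measure, and
\begin{equation}\label{eq:time}
\essinf\mathcal F\le-\frac1M\int_{-\infty}^0u^0(x)\,x\diff x.
\end{equation}
\end{itemize}
\end{thm}

The same construction gives the first assertion of \cite[Corollary 1.5]{CJSY}.

\begin{cor}\label{cor:many}
For these data, infinitely many regular weak solutions mix in finite time.
\end{cor}

The proof works with the cumulative masses $U=\int_{-\infty}^xu$ and $S=\int_{-\infty}^xs$. Where $s>0$, the system amounts to
\begin{equation}\label{eq:idea}
\partial_tS=\partial_x\Phi(s)-u+v,\qquad\qquad \partial_tU-\frac us\,\partial_tS=-\frac{2uv}{s}.
\end{equation}
The first equation passes to the limit as soon as $s$ converges strongly. The second contains no pressure. If we write $U=W(t,S)$, it becomes the Hamilton--Jacobi equation
$$
\partial_tW+2s\,\partial_yW\,(1-\partial_yW)=0.
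$$
Such an equation passes to uniform limits by testing at maxima and minima, so strong convergence of $u$, $v$ or $\partial_x\Phi(s)$ is never needed. The same test detects mixing. The segregated profile $W=\min(y,M)$ solves the equation almost everywhere, but a line of slope $1/2$ touches it from above at the corner, and the test then gives $s(t,0)=0$. With no pressure at the origin, the centre of mass of $u$ travels to the right at unit speed, so $u$ cannot stay in $(-\infty,0]$.

Several ingredients come from earlier work. The no-flux condition at the origin, and the plan of proving $s(t,0)=0$ and then following the centre of mass, are taken from \cite{CJSY}. The Hamilton--Jacobi equation is the integrated form of the conservation law for $u/s$ in \cite{Pa}. The limit passage adapts the stability argument for viscosity solutions and monotone schemes \cite{CEL,BS}; see \cite{CGV} for viscosity solutions of mass equations with one species. Our $L^\infty$ bound is a discrete comparison of mass concentrations in the spirit of \cite{Va} (compare also \cite[Section 7]{MM}). The entropy bound is a discrete form of the one in \cite{Sk,CJSY}, and upwind schemes are known to respect such bounds \cite{CFS}. No result of these papers is used below. We do not claim that $(u_B,v_B)$ is the vanishing viscosity solution, and we do not revisit the mixing rates of \cite[Theorem 1.6]{CJSY}.

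\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:many}}

We start with the approximation. Fix $\tau\in[0,\infty]$, the time at which the gate at the origin opens. The segregated solution will correspond to $\tau=\infty$ and the mixing solution to $\tau=0$.

Let $n$ be an integer so large that $u^0$ is supported in $[-n,0]$, and put $h=1/n$, $N=n^2$. Divide $[-n,n)$ into the cells $I_i=[(i-1)h,ih)$, $-N<i\le N$. The unknowns are $u_i(t),v_i(t)>0$, and $s_i=u_i+v_i$. At the node $ih$, $|i|<N$, which separates $I_i$ from $I_{i+1}$, define
$$
D_i=\frac{\Phi(s_i)-\Phi(s_{i+1})}h,\qquad
g_i=\frac{s_{i+1}^{\alpha/2}-s_i^{\alpha/2}}h,\qquad
c_i=\begin{cases}u_i/s_i&\mbox{if }D_i\ge0,\\ u_{i+1}/s_{i+1}&\mbox{if }D_i<0.\end{cases}
$$
Let $\theta_i(t)=1$, except that $\theta_0(t)=0$ for $t<\tau$. We solve the upwind scheme
\begin{equation}\label{eq:scheme}
\begin{aligned}
h\,u_i'&=F_{i-1}-F_i,&\qquad F_i&=c_iD_i+\theta_iu_i,\\
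h\,v_i'&=G_{i-1}-G_i,& G_i&=(1-c_i)D_i-\theta_iv_{i+1},
\end{aligned}
\end{equation}
with $F_{\pm N}=G_{\pm N}=0$ and the initial values
$$
u_i(0)=h^2+\frac1h\int_{I_i}u^0\diff x,\qquad v_i(0)=u_{1-i}(0).
$$
We write $u^h$ for the step function equal to $u_i$ on $I_i$ and to zero elsewhere, and likewise for the other quantities.

The following fact will be used several times. The maximum, or the minimum, of finitely many continuous, piecewise $C^1$ functions of $t$ is locally Lipschitz, and for a.e.\ $t$ its derivative equals that of any function attaining it.

\begin{lem}\label{lem:estimates}
The scheme \eqref{eq:scheme} has a global positive solution. It satisfies $v_i=u_{1-i}$ and $\int_\R u^h\diff x=M+2h$. There are constants $K$ and $C_T$, independent of $h$, such that
\begin{gather}
s^h\le K,\label{eq:sup}\\
\sup_{t\le T}\int_\R s^h\,|x|\diff x+\int_0^T\!\!\int_\R|g^h|^2\diff x\diff t\le C_T\qquad\mbox{for all }T>0.\label{eq:entropy}
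\end{gather}
\end{lem}

The proof is in Appendix \ref{app}. Now let $U^h=\int_{-\infty}^xu^h$ and $S^h=\int_{-\infty}^xs^h$. By \eqref{eq:scheme},
\begin{equation}\label{eq:primitives}
\partial_tU^h(t,x)=-\frac1h\int_{x-h}^xF^h\diff y,\qquad
\partial_tS^h(t,x)=-\frac1h\int_{x-h}^x(F^h+G^h)\diff y.
\end{equation}
At the node $ih$ these derivatives are $-F_i$ and $-F_i-G_i$. Moreover,
\begin{equation}\label{eq:flux}
|F_i|+|G_i|\le|D_i|+s_i+s_{i+1},\qquad |D_i|=\frac1\alpha\big(s_i^{\alpha/2}+s_{i+1}^{\alpha/2}\big)|g_i|.
\end{equation}
Hence $D^h$, $F^h$, $G^h$, $\partial_tU^h$ and $\partial_tS^h$ are bounded in $L^2((0,T)\times\R)$.

\begin{lem}\label{lem:compact}
Along a subsequence, $U^h\to U$ and $S^h\to S$ locally uniformly on $[0,\infty)\times\R$, and $\partial_tU,\partial_tS\in L^2((0,T)\times\R)$ for all $T$. For every $t$ we have $U=\int_{-\infty}^xu$ and $S=\int_{-\infty}^xs$, where $u\ge0$ has mass $M$, $v(t,x)=u(t,-x)$, $s=u+v$, and $u(0)=u^0$. Furthermore:
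\begin{itemize}
\item[i)] $U$ and $S$ are differentiable, as functions of $(t,x)$, almost everywhere;
\item[ii)] $s\in L^1(0,T;C[-R,R])$ and $\int_0^T\sup_{|x|\le R}|s^h-s|\diff t\to0$ for all $T,R>0$;
\item[iii)] \eqref{eq:regularity} holds, $\partial_tU=0$ a.e.\ on $\{s=0\}$, and
\begin{equation}\label{eq:S}
\partial_tS=\partial_x\Phi(s)-u+v.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
\underline{Step 1: The cumulative masses.} Let $f$ be continuous and $K$-Lipschitz in $x$, with $\partial_tf$ locally integrable. Comparing $f$ with its average over $(x,x+\ell)$ gives, for $t<t'$, $\ell>0$ and $a\in\R$,
\begin{equation}\label{eq:average}
|f(t',x)-f(t,x)-a(t'-t)|\le K\ell+\frac1\ell\int_t^{t'}\!\!\int_x^{x+\ell}|\partial_tf-a|.
\end{equation}
For $f=U^h$ or $S^h$, $a=0$ and $t'\le T$, the right-hand side is at most $K\ell+C_T\sqrt{(t'-t)/\ell}$. So both families are equicontinuous, and the Arzel\`a--Ascoli theorem provides $U$ and $S$. At each time, $u^h$ and $s^h$ then converge weakly$^*$ to $u=\partial_xU$ and $s=\partial_xS$. The moment bound prevents loss of mass. The symmetry, the bound $s\le K$ and the moment bound all pass to the limit.

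Now let $f=U$ or $S$. Almost every $(\bar t,\bar x)$ is a Lebesgue point of $\partial_tf$ at which $f(\bar t,\cdot)$ is differentiable. Take $a=\partial_tf(\bar t,\bar x)$ and $\ell=\eps r$ in \eqref{eq:average}. For $|t-\bar t|+|x-\bar x|\le r$ we obtain
$$
|f(t,x)-f(\bar t,x)-a(t-\bar t)|\le K\eps r+\frac{o(r^2)}{\eps r}\qquad\mbox{as }r\to0.
$$
Since $\eps\in(0,1)$ is arbitrary, i) follows.

\underline{Step 2: The total density.} Write $\|f\|=\int_0^T\sup_{|x|\le R}|f|\diff t$ and $Q_\ell f=(f(t,x+\ell)-f(t,x))/\ell$. For $h\le\ell$ and $x,y\in[-n,n)$ with $|x-y|\le\ell$, the Cauchy--Schwarz inequality gives
$$
|s^h(t,x)^{\alpha/2}-s^h(t,y)^{\alpha/2}|\le\sqrt{2\ell}\,\|g^h(t)\|_{L^2(\R)}.
$$
On bounded sets, $z\mapsto z^{2/\alpha}$ is H\"older continuous with exponent $\gamma=\min(1,2/\alpha)$. Since $Q_\ell S^h$ is an average of $s^h$, we get $\|s^h-Q_\ell S^h\|\le C_T\ell^{\gamma/2}$ for small $h$. Also, $\|Q_\ell S^h-Q_\ell S\|\to0$ as $h\to0$. Therefore $Q_\ell S$ is Cauchy in $L^1(0,T;C[-R,R])$ as $\ell\to0$. Its limit is $\partial_xS=s$, and the triangle inequality gives ii).

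\underline{Step 3: The fluxes.} The difference quotients $g^h$ and $-D^h$ are bounded in $L^2((0,T)\times\R)$, so by ii) they converge weakly to $\partial_xs^{\alpha/2}$ and $\partial_x\Phi(s)$. This completes \eqref{eq:regularity}. As $F_i+G_i=D_i+\theta_i(u_i-v_{i+1})$, the limit of \eqref{eq:primitives} in distributions gives \eqref{eq:S}, and it also gives $F^h\rightharpoonup-\partial_tU$ weakly in $L^2$. On a bounded measurable subset of $\{s=0\}$, the factor multiplying $|g_i|$ in \eqref{eq:flux} tends to zero in $L^2$, by ii) and \eqref{eq:sup}. Hence $F^h\to0$ in $L^1$ of that set, and $\partial_tU=0$ there.
\end{proof}

From now on, $s(t,\cdot)$ denotes the continuous representative given by ii) for a.e.\ $t$. We call such a time $\bar t>0$ a {\em Lebesgue time} if
$$
\lim_{r\to0}\frac1r\int_{\bar t-r}^{\bar t}\ \sup_{|x|\le R}|s(t,x)-s(\bar t,x)|\diff t=0\qquad\mbox{for all }R>0.
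$$
By Lebesgue's differentiation theorem in $L^1(0,T;C[-R,R])$, almost every time is a Lebesgue time. The next proposition is the maximum principle on which everything rests.

\begin{proposition}\label{prop:touch}
Let $\bar t$ be a Lebesgue time, let $\bar s:=s(\bar t,\bar x)>0$, and assume that $\bar x\neq0$ or $\bar t>\tau$. Put $Y=S-S(\bar t,\bar x)$. If $\kappa\in[0,1]$ and $a\in\R$ satisfy
\begin{equation}\label{eq:touch}
U-U(\bar t,\bar x)\le\kappa Y+a(t-\bar t)+o\big(|t-\bar t|+|Y|\big)\qquad\mbox{as }(t,x)\to(\bar t,\bar x),
\end{equation}
then $a\le-2\kappa(1-\kappa)\bar s$. If \eqref{eq:touch} holds with $\ge$ instead, then $a\ge-2\kappa(1-\kappa)\bar s$.
\end{proposition}

\begin{proof}
Fix $\delta>0$.

\underline{Step 1: The scheme at a maximum.} Let $\psi\in C^2(\R)$ satisfy $|\psi'-\kappa|\le2\delta$, with $\psi''$ bounded. Below, $C$ depends on $\psi$ and $K$ but not on $h$. Suppose that, at some time, $f^h=U^h-\psi(S^h)$ is at least as large at the node $ih$ as at the two adjacent nodes, and that $\theta_i=1$. Let $\lambda$ be the value of $\psi'(S^h)$ at $ih$. Across a cell $I_j$, the functions $U^h$ and $S^h$ increase by $hu_j$ and $hs_j$. Taylor's formula therefore gives
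\begin{equation}\label{eq:ratios}
\frac{u_i}{s_i}\ge\lambda-Ch,\qquad\frac{u_{i+1}}{s_{i+1}}\le\lambda+Ch.
\end{equation}
By \eqref{eq:primitives},
$$
\partial_tf^h(t,ih)=-F_i+\lambda(F_i+G_i)=(\lambda-c_i)D_i-(1-\lambda)u_i-\lambda v_{i+1}.
$$
The upwind choice of $c_i$ and \eqref{eq:ratios} show that $(\lambda-c_i)D_i\le Ch|D_i|$, whatever the sign of $D_i$. Replacing $\lambda$ by $\kappa$ in the last two terms costs at most $2K\delta$. Finally, \eqref{eq:ratios} gives $u_i\ge(\kappa-2\delta-Ch)s_i$ and $v_{i+1}\ge(1-\kappa-2\delta-Ch)s_{i+1}$. Altogether,
\begin{equation}\label{eq:discrete}
\partial_tf^h(t,ih)\le-\kappa(1-\kappa)(s_i+s_{i+1})+4K\delta+Ch\,(1+|D_i|).
\end{equation}

\underline{Step 2: Localization.} Let $J=[\bar x-\rho,\bar x+\rho]$, where $\rho\in(0,\bar t)$ is so small that
\begin{itemize}
\item $|s(\bar t,\cdot)-\bar s|\le\delta$ on $J$;
\item $\theta_i=1$ at all nodes of $J$ during $[\bar t-\rho,\bar t]$, for every $h$;
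\item the error in \eqref{eq:touch} is at most $\delta(|t-\bar t|+|Y|)$ on $[\bar t-\rho,\bar t]\times J$.
\end{itemize}
For $0<r<\rho$ consider
$$
f=U-U(\bar t,\bar x)-\kappa Y-2\delta\sqrt{r^2+Y^2}.
$$
This function has the form $U-\psi(S)$ with $\psi$ as in Step 1, and
\begin{equation}\label{eq:f}
f(\bar t,\bar x)=-2\delta r,\qquad f\le(\delta-a)(\bar t-t)-\delta|Y|\quad\mbox{on }[\bar t-r,\bar t]\times J.
\end{equation}
Since $\bar s>0$, we have $Y(\bar t,\bar x\pm\rho)\ne0$. Thus, as $r\to0$ and uniformly in $t\in[\bar t-r,\bar t]$, the values $f(t,\bar x\pm\rho)$ stay below a negative constant, while $f(t,\bar x)\to0$. Fix any $r$ so small that $f(t,\bar x)>f(t,\bar x\pm\rho)$ on this time interval. Then, by uniform convergence, for small $h$ and $t\in[\bar t-r,\bar t]$ the maximum of $f^h(t,\cdot)$ over the nodes of $J$ is attained neither at the first node nor at the last. Its time derivative therefore obeys \eqref{eq:discrete} for a.e.\ $t$.

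\underline{Step 3: Conclusion.} Integrate over $[\bar t-r,\bar t]$ and let $h\to0$. The last term of \eqref{eq:discrete} disappears, because $h|D_i|\le\sqrt h\,\|D^h(t)\|_{L^2(\R)}$. Using \eqref{eq:f} on the left and Lemma \ref{lem:compact} ii) on the right, we find
$$
(a-3\delta)\,r\le\max_Jf(\bar t,\cdot)-\max_Jf(\bar t-r,\cdot)\le-2\kappa(1-\kappa)\int_{\bar t-r}^{\bar t}\min_Js(t,\cdot)\diff t+4K\delta r.
$$
Dividing by $r$ and letting $r\to0$ gives $a-3\delta\le-2\kappa(1-\kappa)(\bar s-\delta)+4K\delta$. The first assertion follows as $\delta\to0$.

For the second, change the sign of the square root in $f$ and use minima of $f^h$. Then \eqref{eq:ratios} and \eqref{eq:discrete} hold with the inequalities and the signs of the errors reversed, and the same steps give $a+3\delta\ge-2\kappa(1-\kappa)(\bar s+\delta)-4K\delta$.
\end{proof}

We first apply Proposition \ref{prop:touch} at almost every point. The line $x=0$ is a null set, so the gate plays no role in identifying the equation.

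\begin{proposition}\label{prop:solution}
For each $\tau\in[0,\infty]$, the pair $(u,v)$ is a regular weak solution to \eqref{eq:system}, and $\int_0^\infty u(t,x)\diff x=\int_{-\infty}^0v(t,x)\diff x=0$ for $t\le\tau$.
\end{proposition}

\begin{proof}
At almost every point $(\bar t,\bar x)$ of $\{s>0\}$, the time $\bar t$ is a Lebesgue time, $\bar x\ne0$, and $U$, $S$ are differentiable. Since $\partial_xS(\bar t,\bar x)>0$, we have $|x-\bar x|\le C(|t-\bar t|+|Y|)$ nearby. So \eqref{eq:touch} holds with equality for $\kappa=u/s$ and $a=\partial_tU-\kappa\,\partial_tS$, evaluated at $(\bar t,\bar x)$. The two parts of Proposition \ref{prop:touch} and \eqref{eq:S} yield
$$
\partial_tU=\frac us\big(\partial_x\Phi(s)-u+v\big)-\frac{2uv}s=\frac us\,\partial_x\Phi(s)-u.
$$
Almost everywhere on $\{s=0\}$ we have $\partial_tU=0$ by Lemma \ref{lem:compact}, and also $\partial_x\Phi(s)=\frac2\alpha s^{\alpha/2}\partial_xs^{\alpha/2}=0$. Using \eqref{eq:S} once more, we conclude that
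$$
\partial_tU=\frac us\,\partial_x\Phi(s)-u,\qquad\partial_t(S-U)=\frac vs\,\partial_x\Phi(s)+v\qquad\mbox{a.e.\ in }(0,\infty)\times\R.
$$
Multiplying by $\partial_x\varphi$ and integrating by parts in $t$ and $x$ gives \eqref{eq:weak}. The regularity \eqref{eq:regularity} is part of Lemma \ref{lem:compact}.

By symmetry $s_0=s_1$, so $D_0=0$, and $F_0=0$ for $t<\tau$. Hence $U(t,0)=U(0,0)=M$ for $t\le\tau$. This is the last assertion for $u$, and the one for $v$ follows by reflection.
\end{proof}

Our second application of Proposition \ref{prop:touch} is at the open gate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:solution} with $\tau=\infty$ provides $(u_A,v_A)$.

Now let $\tau<\infty$. Since $\int_0^\infty u(t,x)\diff x=M-U(t,0)$ is continuous in $t$, the set $\mathcal F_\tau$ of times $t>0$ at which it is positive is open. Suppose that $t_1>\tau$ and that $\mathcal F_\tau$ does not meet $(0,t_1)$. For $t<t_1$ we then have $u=0$ on $\{x>0\}$, $v=0$ on $\{x<0\}$ and $U(t,0)=S(t,0)=M$. Consequently,
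$$
U-M=\min(S-M,0)\le\tfrac12(S-M).
$$
Thus \eqref{eq:touch} holds with $\bar x=0$, $\kappa=\frac12$ and $a=0$ at every Lebesgue time $\bar t\in(\tau,t_1)$. If $s(\bar t,0)$ were positive, Proposition \ref{prop:touch} would give $0\le-s(\bar t,0)/2$, which is absurd. So $s(t,0)=0$ for a.e.\ $t\in(\tau,t_1)$.

Integrating \eqref{eq:S} over $(\tau,t_1)\times(-R,0)$ now gives
\begin{align*}
\int_\tau^{t_1}\!\!\int_{-R}^0u\diff x\diff t&=\int_{-R}^0\big(S(\tau,x)-S(t_1,x)\big)\diff x-\int_\tau^{t_1}\Phi(s(t,-R))\diff t\\
&\le\int_{-\infty}^0S(\tau,x)\diff x=\int_{-\infty}^0s(\tau,x)\,|x|\diff x.
\end{align*}
The left-hand side tends to $M(t_1-\tau)$ as $R\to\infty$, which bounds $t_1$. Hence $\mathcal F_\tau$ is nonempty and
\begin{equation}\label{eq:first}
\tau\le\inf\mathcal F_\tau\le\tau+\frac1M\int_{-\infty}^0s(\tau,x)\,|x|\diff x<\infty.
\end{equation}
A nonempty open set has positive measure, and its essential infimum is its infimum. Taking $\tau=0$, we obtain $(u_B,v_B)$ and \eqref{eq:time}.
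\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
By \eqref{eq:first}, the first mixing times of the solutions with $\tau=0,1,2,\dots$ are finite and tend to infinity. So infinitely many of these solutions are distinct.
\end{proof}

\appendix

\section{Proof of the estimates in Lemma \ref{lem:estimates}}\label{app}

\underline{Solvability and symmetry.} Since $c_iD_i=\frac{u_i}{s_i}D_i^+-\frac{u_{i+1}}{s_{i+1}}D_i^-$, the right-hand side of \eqref{eq:scheme} is locally Lipschitz on positive vectors, both before and after time $\tau$. So there is a unique maximal positive solution. It conserves both masses and is therefore bounded. In a cell where $s_i$ is minimal, the pressure fluxes point inwards, so $hs_i'\ge-s_i$. Hence $\min_is_i\ge2h^2e^{-t/h}$. In every cell,
$$
h\,u_i'\ge-\Big(1+\frac{2\Phi(s_i)}{h\,s_i}\Big)u_i,
$$
and the same holds for $v_i$. Thus no component approaches zero in finite time, and the solution is global. The scheme and the data are invariant under $(u_i,v_i)\mapsto(v_{1-i},u_{1-i})$, so uniqueness gives the symmetry.

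\underline{Estimate on $s^h$ in $L^\infty$.} The numbers $A=\|u^0\|_{L^\infty}+2$ and $m=2M+4$ bound $s^h(0)$ and the total mass, respectively. Define $K$, and then $\sigma_0>\sigma_1>\dots>0$, by
$$
\Phi(K)=\Phi(A)+m,\qquad\sigma_0=K,\qquad\Phi(\sigma_{k+1})+h\sigma_{k+1}=\Phi(\sigma_k).
$$
With $B$ ranging over all sets of cells, including the empty set, put
$$
E(t)=\max_B\Big(\sum_{i\in B}s_i(t)-\sum_{k=1}^{|B|}\sigma_k\Big).
$$
For each $k$, either $\sigma_k\ge A$, and then $\sigma_1+\dots+\sigma_k\ge kA$, or else $h(\sigma_1+\dots+\sigma_k)=\Phi(K)-\Phi(\sigma_k)\ge m$. Hence $E(0)\le0$.

Let $B$ be a maximizer at time $t$, with $k$ elements. Removing or adding one cell shows that $s_i\ge\sigma_k$ for $i\in B$ and $s_j\le\sigma_{k+1}$ for $j\notin B$. The total flux from a cell $j\notin B$ into an adjacent cell $i\in B$ is therefore at most
$$
\frac{\Phi(s_j)-\Phi(s_i)}h+s_j\le\frac{\Phi(\sigma_{k+1})-\Phi(\sigma_k)}h+\sigma_{k+1}=0.
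$$
So $E'\le0$ a.e., and $E\le0$ at all times. Taking $B=\{i\}$ gives $s_i\le\sigma_1\le K$.

\underline{Estimate on $s^h|x|$.} The first moment is initially bounded, uniformly in $h$. After summation by parts, the terms $D_i$ telescope on each side of the origin, so
$$
\frac{\diff}{\diff t}\int_\R s^h\,|x|\diff x=h\sum_{|i|<N}\sgn(i)\,(D_i+u_i-v_{i+1})\le2\Phi(K)+m.
$$

\underline{Estimate on $g^h$.} The entropy $H=h\sum_i(u_i\log u_i+v_i\log v_i)$ satisfies
\begin{align*}
H'&=\sum_{|i|<N}D_i\Big(c_i\log\frac{u_{i+1}}{u_i}+(1-c_i)\log\frac{v_{i+1}}{v_i}\Big)\\
&\quad+\sum_{|i|<N}\theta_i\Big(u_i\log\frac{u_{i+1}}{u_i}+v_{i+1}\log\frac{v_i}{v_{i+1}}\Big).
\end{align*}
Since $\log z\le z-1$, the second sum is at most $\sum_i\theta_i\big((u_{i+1}-v_{i+1})-(u_i-v_i)\big)\le4K$. By concavity of the logarithm and the choice of $c_i$, for either sign of $D_i$ the $i$-th term of the first sum is at most
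$$
D_i\log\frac{s_{i+1}}{s_i}=-\frac1h\int_{s_i}^{s_{i+1}}z^{\alpha-1}\diff z\int_{s_i}^{s_{i+1}}\frac{\diff z}z\le-\frac{4h}{\alpha^2}\,g_i^2,
$$
where the last step is the Cauchy--Schwarz inequality. Therefore
$$
\frac4{\alpha^2}\int_0^T\!\!\int_\R|g^h|^2\diff x\diff t\le H(0)-H(T)+4KT.
$$
Finally, $H(0)\le m\log K$, and the inequality $z\log z\ge-z|x|-e^{-|x|}$ gives $-H(T)\le\int_\R s^h(T,x)\,|x|\diff x+4$. This proves \eqref{eq:entropy}.\qed

\end{document}
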